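# A short proof of the Kriventsov–Weiss existence theorem for gravity water waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kriventsov and Weiss showed that the Alt–Caffarelli functional with gravity has a non-flat critical point whenever the deeper flat flow is unstable to the first Fourier mode. We prove this under the same hypotheses, using only textbook analysis. An explicit path replaces the Morse index argument, and a monotone iteration replaces the mountain pass and rearrangement theorems. A short argument based on vertical momentum balance replaces the compactness theory for non-minimizing free boundaries. We also recover their symmetry and regularity theorem.

## 1. Results

Let $\mathbb T=\mathbb R/\mathbb Z$ and $A,B>0$. Put
$$h=A/B,\quad Q(y)=(A-By)_+,\quad \Sigma=\mathbb T\times(0,\infty),\quad \Sigma_h=\mathbb T\times(0,h).$$
Let $X$ be the Hilbert space of functions $v$ on $\Sigma$ with $v(\cdot,0)=0$ and $\|v\|:=\|\nabla v\|_{L^2(\Sigma)}<\infty$. For $u\in1+X$ set
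$$E[u]=\int_\Sigma |\nabla u|^2+Q\,\mathbf 1_{\{u>0\}} .$$

As in [KW], $u$ is a *domain variation critical point* if it is locally Lipschitz, harmonic in $\{u\ne0\}$, and stationary for $E$ under the flow of every $V\in C_c^\infty(\Sigma;\mathbb R^2)$. By a change of variables, stationarity means that
$$\int_\Sigma |\nabla u|^2\operatorname{div}V-2\nabla u\cdot DV\,\nabla u+\chi\operatorname{div}(QV)=0 \tag{1}$$
for all such $V$, with $\chi=\mathbf 1_{\{u>0\}}$.

The flat profiles $U_Y=(1-y/Y)_+$, with $0<Y\le\infty$ and $U_\infty=1$, have energy
$$e(Y)=\frac1Y+W(Y),\qquad W(Y)=\int_0^YQ .$$
If $B<2(A/3)^{3/2}$, then $e'=Q-Y^{-2}$ has exactly two zeros $Y_-<Y_+<h$. The function $e$ is strictly increasing on $[Y_-,Y_+]$ and strictly decreasing on either side. Our hypothesis is
$$B<2(A/3)^{3/2},\qquad 4\pi(h-Y_+)\coth(2\pi Y_+)<1. \tag{H}$$
This is exactly the hypothesis of [KW], because Viète's formula gives
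$$Y_+=\frac h3\Big(1+2\cos\Big(\frac13\arccos\Big(1-\frac{27B^2}{2A^3}\Big)\Big)\Big).$$

**Theorem A.** *Assume (H). Then $E$ has a domain variation critical point $u$ that is not independent of $x$. Moreover, $0\le u\le1$, $u$ is even in $x$ and nonincreasing in $x\in[0,\frac12]$, and*
$$\max\{e(Y_-),e(\infty)\}<E[u]<e(Y_+). \tag{2}$$

**Theorem B.** *The free boundary $\Gamma=\Sigma\cap\partial\{u>0\}$ of this solution has the following properties.*

1. *$\Gamma=\{(\pm f(y),y):y\in S\}$, where $S\subset(0,h]$ is compact and $f$ is continuous.*
2. *Away from the point $(0,h)$ and the line $|x|=\frac12$, $\Gamma$ is locally an analytic curve on which $|\nabla u|^2=A-By$.*
3. *Let $y_t=\max S$. There is $y_b<y_t$ such that $[y_b,y_t]\subset S$, $f(y_b)=\frac12$, and $0<f<\frac12$ on $(y_b,y_t)$. The water surface $\mathcal S=\{(\pm f(y),y):y_b\le y\le y_t\}$ is analytic except possibly at $(0,h)$ and at $p=(\frac12,y_b)$. Either it is analytic at $p$ and $[y_b,y_t]$ is a component of $S$, or it has a downward cusp at $p$ and points of $\Gamma\setminus\mathcal S$ converge to $p$.*

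Theorem A contains the main theorem [KW, Theorem 1.1] and the existence and symmetry assertions of [KW, Theorem 1.2]. Our $u$ tends exponentially to a constant as $y\to\infty$, so it lies in the function space used there.

Theorem B gives the rest of [KW, Theorem 1.2]. We take the "first" component of the free boundary in that theorem to be the uppermost arc, ending where it comes down to $|x|=\frac12$. Anything below a cusp counts as $\Gamma\setminus\mathcal S$.

### Previous work and what is new

Large-amplitude periodic waves are classically obtained from integral equations and global bifurcation, by Krasovskii, Keady–Norbury and Amick–Toland; see [KL] for a recent treatment. Those results produce families of waves, whereas here the period, flux and Bernoulli constant are all prescribed. Arama and Leoni [AL] observed that minimizers of $E$ are flat.

The only proof of the present existence theorem that I know is that of [KW]. It needs a weighted version of the compactness theorem of [KW2], which rests on a frequency formula. The proof of that version is deferred to a later paper in the last remark of [KW, §2].

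We keep the plan of [KW]: regularize $E$ and run a min-max between $U_{Y_-}$ and $1$. The main steps are replaced as follows.

| Task | In [KW] | Here |
|---|---|---|
| Exclude $U_{Y_+}$ | Second inner variations, their convergence, and the Fang–Ghoussoub Morse index theorem | An explicit path (Lemma 1) |
| Find symmetric approximate solutions | Mountain pass theorem and Burchard's continuity theorem for Steiner symmetrization | Iteration of a linear problem (Lemma 3) |
| Identify the limiting phase | Weighted version of [KW2] | A direct argument (Lemma 5) |

The main new idea is Lemma 5. It uses two dimensions, monotonicity in $x$ and the sign of gravity, and it does not reprove the general theorem of [KW2]. The strict upper bound in (2) is also new.

Sections 2–5 prove Theorem A without quoting any result from free boundary theory or critical point theory. Section 6, needed only for Theorem B, quotes the standard theorem that flat free boundaries are analytic. We neither use nor claim the auxiliary assertion in [KW, §5] that $u$ vanishes above $y=h$, which is not part of either theorem.

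## 2. The min-max level

Let $\mathcal C$ be the closed convex set of those $u\in1+X$ that satisfy $0\le u\le1$, are even in $x$, and are nonincreasing in $x\in(0,\frac12)$. A *path* will mean a continuous path in $\mathcal C$ from $U_{Y_-}$ to $1$. Write $k=2\pi$.

**Lemma 1.** *There is a path on which $E\le c^*$, for some $c^*<e(Y_+)$.*

*Proof.* For $Y$ near $Y_+$ and small $a\ge0$, put
$$U_{Y,a}=\frac1Y\big(Y-y+a\sinh ky\cos kx\big)_+\quad\text{for }y\le h,$$
and $U_{Y,a}=0$ for $y>h$. The expression in parentheses is strictly decreasing in $y\in[0,h]$ and negative at $y=h$. So $U_{Y,a}\in\mathcal C$, and it depends continuously on $(Y,a)$. Its positivity set is $\{y<\eta(x)\}$, where $\eta=Y+a\sinh k\eta\cos kx$. Thus
$$\eta=Y+a\sinh kY\cos kx+a^2k\sinh kY\cosh kY\cos^2kx+O(a^3).$$

Since $U_{Y,a}$ is harmonic where positive, its Dirichlet integral equals its flux through the bottom, which is $1/Y$. Hence, uniformly in $Y$,
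$$E[U_{Y,a}]=\frac1Y+\int_{\mathbb T}W(\eta)\,dx=e(Y)+\frac{a^2\sinh^2kY}{4}\big[2kQ(Y)\coth kY-B\big]+O(a^3).$$
By (H), the square bracket is negative near $Y_+$.

Follow $U_Y$ for $Y_-\le Y\le\infty$. When $|Y-Y_+|<\sigma$, replace $U_Y$ by $U_{Y,a}$ with $a=\sigma-|Y-Y_+|$. For small $\sigma$, the energy along this path is continuous and everywhere less than $e(Y_+)$. ∎

Fix a smooth function $\Phi$ with $\Phi=0$ on $(-\infty,0]$, $\Phi=1$ on $[1,\infty)$, and $\Phi'>0$ on $(0,1)$. For $0<\varepsilon<\frac12$ put $\Phi_\varepsilon(t)=\Phi(t/\varepsilon)$, $\beta_\varepsilon=\frac12\Phi_\varepsilon'$, and
$$E_\varepsilon[u]=\int_\Sigma|\nabla u|^2+Q\,\Phi_\varepsilon(u),\qquad c_\varepsilon=\inf_{\text{paths }\gamma}\ \max_\gamma E_\varepsilon .$$
Since $E_\varepsilon\le E$, Lemma 1 gives $c_\varepsilon\le c^*$.

**Lemma 2.** *There is $c_*>\max\{e(Y_-),e(\infty)\}$ such that $c_\varepsilon\ge c_*$ for all small $\varepsilon$.*

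*Proof.* Constants here are independent of $\varepsilon$. If $\|u-1\|=\rho$, the embedding $X\subset L^4(\Sigma_h)$ gives
$$E_\varepsilon[u]\ge\rho^2+e(\infty)-A\,\big|\{u<\tfrac12\}\cap\Sigma_h\big|\ge e(\infty)+\rho^2-C\rho^4 .$$
For a fixed small $\rho$, every path contains such a $u$. This gives the gap above $e(\infty)$.

Next fix $Y_0\in(Y_-,Y_+)$, and then $\tau\in(0,1)$ so small that
$$e(Y_0)-2\tau/Y_0\ge e(Y_-)+\tau^2/h .$$
Let $g(x)$ be the mean of $u(x,\cdot)$ over $[Y_0,Y_+]$. Then $\int_{\mathbb T} g'^2\le C\int_\Sigma u_x^2$, and $u\mapsto g$ is continuous into $H^1(\mathbb T)\subset C(\mathbb T)$. Along a path, $g$ goes from $0$ to $1$. So every path contains a $u$ with $\max g=\tau$.

For a.e. $x$, choose $Z\in[Y_0,Y_+]$ with $u(x,Z)=g(x)$, and let $j(x)=\int_0^\infty (u_y^2+Q\Phi_\varepsilon(u))\,dy$. If $u(x,\cdot)>\varepsilon$ on $[0,Z]$, then
$$j\ge(1-g)^2/Z+W(Z)\ge e(Y_0)-2\tau/Y_0 .$$
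Otherwise $u(x,\cdot)$ first equals $\varepsilon$ at some $Z'\le Z$. Then $e(Z')\ge e(Y_-)$ and
$$j\ge(1-\varepsilon)^2e(Z')+(g-\varepsilon)^2/h .$$
In both cases $j\ge e(Y_-)+g^2/h-C\varepsilon$. Therefore
$$E_\varepsilon[u]\ge e(Y_-)+c\int_{\mathbb T}(g'^2+g^2)-C\varepsilon\ge e(Y_-)+c'\tau^2-C\varepsilon .$$
This gives the gap above $e(Y_-)$. ∎

## 3. Approximate solutions

We deform paths by the classical monotone iteration. The min-max principle is that of Ambrosetti and Rabinowitz [AR], and the use of order-preserving deformations goes back at least to Hofer [Ho].

**Lemma 3.** *For small $\varepsilon$ there is $u_\varepsilon\in\mathcal C$ with $E_\varepsilon[u_\varepsilon]=c_\varepsilon$ and $\Delta u_\varepsilon=Q\beta_\varepsilon(u_\varepsilon)$.*

*Proof.* Let $\lambda=\sup|\beta_\varepsilon'|$. For $u\in\mathcal C$, the convex quadratic functional
$$M_u[v]=\int_\Sigma|\nabla v|^2+Q\big[\Phi_\varepsilon(u)+2\beta_\varepsilon(u)(v-u)+\lambda(v-u)^2\big]$$
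satisfies $M_u\ge E_\varepsilon$ and $M_u[u]=E_\varepsilon[u]$. Let $Tu$ be its minimizer on $1+X$. Then $E_\varepsilon\le E_\varepsilon[u]$ on the segment from $u$ to $Tu$, and
$$E_\varepsilon[Tu]\le E_\varepsilon[u]-\|u-Tu\|^2. \tag{3}$$
With $N(t)=\lambda t-\beta_\varepsilon(t)$, the function $v=Tu$ is characterized by
$$\int\nabla v\cdot\nabla\varphi+\lambda Qv\varphi=\int QN(u)\varphi\qquad\text{for all }\varphi\in X. \tag{4}$$
In particular, $T1=1$ and
$$\|Tu-Tu'\|\le C_\varepsilon\|u-u'\|_{L^2(\Sigma_h)}. \tag{5}$$

We check that $T\mathcal C\subset\mathcal C$. The function $N$ is nondecreasing, with $N(0)=0$ and $N(1)=\lambda$. Testing (4) with $(-v)_+$ and $(v-1)_+$ gives $0\le v\le1$. By uniqueness, $v$ is even. By difference quotients, $v_x\in X$ solves (4) with $N'(u)u_x$ in place of $N(u)$. Being odd and periodic, $v_x$ vanishes on $x=0$ and $x=\frac12$. Testing with $(v_x)_+\mathbf 1_{\{0<x<1/2\}}$ gives $v_x\le0$ for $0<x<\frac12$.

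Now take a path $\gamma_n$ with $\max_{\gamma_n}E_\varepsilon\le c_\varepsilon+1/n$. The segment from $U_{Y_-}$ to $TU_{Y_-}$, followed by $T\gamma_n$, is again a path. On that segment $E_\varepsilon\le e(Y_-)<c_\varepsilon$. So some $u_n\in\gamma_n$ has $E_\varepsilon[Tu_n]\ge c_\varepsilon$. By (3),
$$\|u_n-Tu_n\|^2\le1/n,\qquad E_\varepsilon[u_n]\to c_\varepsilon .$$
A subsequence of $u_n$ converges in $L^2(\Sigma_h)$ by Rellich's theorem. Along it, $Tu_n$ converges in $1+X$ by (5), and hence so does $u_n$. The limit is a fixed point of $T$ with energy $c_\varepsilon$. ∎

By Schauder theory, $u_\varepsilon$ is $C^2$ up to the bottom. The next estimate is standard; compare [BCN] and [KW, §5].

**Lemma 4.** *There is $L$, independent of small $\varepsilon$, such that*
$$|\nabla u_\varepsilon|\le L\exp(-k(y-h)_+),\qquad \int_\Sigma\Delta u_\varepsilon\le L .$$

*Proof.* We have $0\le\Delta u_\varepsilon\le C_0/\varepsilon$. With $\ell=\sqrt{2\varepsilon/C_0}$, comparison gives $u_\varepsilon\ge(1-y/\ell)^2$ for $y\le\ell$. So $u_\varepsilon>\varepsilon$ for $y\le\varepsilon$.

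If $u_\varepsilon(z)\le\varepsilon$, then $v=u_\varepsilon(z+\varepsilon\,\cdot)/\varepsilon$ is therefore defined in the unit disc. It satisfies $v\ge0$, $v(0)\le1$ and $|\Delta v|\le C_0$. Harnack's inequality and the interior gradient estimate give $|\nabla u_\varepsilon(z)|\le L$.

In $\{u_\varepsilon>\varepsilon\}$ the function $u_\varepsilon$ is harmonic, and $u_\varepsilon-1$ extends across $y=0$ by odd reflection. Also $\nabla u_\varepsilon\to0$ as $y\to\infty$, since it is harmonic and square integrable in $\{y>h\}$. The maximum principle now gives $|\nabla u_\varepsilon|\le L$ everywhere.

The decay follows from the Schwarz lemma, applied to $(\partial_x-i\partial_y)u_\varepsilon$ as a function of $\exp(ik(x+iy-ih))$. Finally, $\int_\Sigma\Delta u_\varepsilon=-\int_{\mathbb T}\partial_yu_\varepsilon(x,0)\,dx\le L$. ∎

## 4. The limit

We begin with routine compactness, as in [W2]. Along a sequence $\varepsilon\to0$, the $u_\varepsilon$ converge locally uniformly to a Lipschitz subharmonic function $u$. It is harmonic in $\{u>0\}$ and in $\{y>h\}$.

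On $\{u>0\}$ the gradients converge pointwise. Testing the equation with $(t-u_\varepsilon)_+$, for $0<t<1$, gives
$$\int_{\{u_\varepsilon<t\}}|\nabla u_\varepsilon|^2\le Lt .$$
So $\nabla u_\varepsilon\to0$ in $L^2$ on bounded parts of $\{u=0\}$, where $\nabla u=0$ a.e. Together with Lemma 4, this shows that $\|u_\varepsilon-u\|\to0$. In particular $u\in\mathcal C$.

Put $\chi_\varepsilon=\Phi_\varepsilon(u_\varepsilon)$. The equation gives
$$Q\nabla\chi_\varepsilon=2\Delta u_\varepsilon\nabla u_\varepsilon=\operatorname{div}\big(2\nabla u_\varepsilon\otimes\nabla u_\varepsilon-|\nabla u_\varepsilon|^2I\big). \tag{6}$$
Thus $\int Q|\nabla\chi_\varepsilon|\le2L^2$. By compactness in $BV_{\rm loc}(\Sigma_h)$, we may assume $\chi_\varepsilon\to\chi$ a.e. in $\Sigma_h$. The limit has these properties:

- $\chi$ is even, nonincreasing in $x\in(0,\frac12)$, and equal to $1$ on $\{u>0\}$.
- $\chi\in\{0,1\}$ a.e. This follows from Fatou's lemma, since $\int Q\,\Phi'(u_\varepsilon/\varepsilon)\le2L\varepsilon$, while $\Phi'(u_\varepsilon/\varepsilon)$ has a positive limit wherever $0<\chi<1$.
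- The pair $(u,\chi)$ satisfies (1), by passing to the limit in (6).

On an open set where $\chi=1$ a.e., the last term of (1) integrates to zero. What remains is the weak form of the Cauchy–Riemann equations for the Hopf differential $\omega=(u_x-iu_y)^2$. By Weyl's lemma,
$$\omega\text{ is holomorphic in every open set where }\chi=1\text{ a.e.} \tag{7}$$

It remains to rule out that $\chi=1$ on part of $\{u=0\}$. This is the step for which [KW] needs the extension of [KW2].

**Lemma 5.** *$\chi=\mathbf 1_{\{u>0\}}$ a.e. in $\Sigma_h$.*

*Proof.* By symmetry we work in $R=(0,\frac12)\times(0,h)$. Consider the flux of vertical momentum
$$F_\varepsilon(x,y)=\int_x^{1/2}\big((\partial_xu_\varepsilon)^2-(\partial_yu_\varepsilon)^2+Q\chi_\varepsilon\big)(s,y)\,ds .$$
The second component of (6), together with $\partial_xu_\varepsilon(\frac12,y)=0$, gives
$$\partial_yF_\varepsilon=-2\,\partial_xu_\varepsilon\,\partial_yu_\varepsilon-B\int_x^{1/2}\chi_\varepsilon\,ds .$$
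So the $F_\varepsilon$ are uniformly Lipschitz. They converge to a Lipschitz function $F$ satisfying, a.e. in $R$,
$$F=\int_x^{1/2}(u_x^2-u_y^2+Q\chi)\,ds,\qquad F_y\le-2u_xu_y. \tag{8}$$

If $u$ vanishes at a point of $R$, it vanishes to the right of that point. Hence $F=Q\int_x^{1/2}\chi\,ds$ a.e. on $\{u=0\}$. Since $\chi$ is $\{0,1\}$-valued and nonincreasing in $x$, we get $\chi=\mathbf 1_{\{F>0\}}$ a.e. on $\{u=0\}$. Therefore $\chi$ is a.e. the indicator of the **open** set
$$O=\{u>0\}\cup\{F>0\}\subset R .$$

Suppose that $\{u=0\}$ meets some component $O'$ of $O$ in positive measure. By (7), $\omega$ is holomorphic in $O'$. It vanishes on a set of positive measure, so it vanishes identically. Thus $u\equiv0$ in $O'$. It follows that $F>0$ in $O'$ and, by (8), that $F_y\le0$ there.

Now move straight down from a point of $O'$. As long as we remain in $O'$, the value of $F$ does not decrease. So we cannot reach $\partial O'\cap R$, where $F\le0$. We therefore stay in $O'$ all the way to the bottom. This contradicts $u(\cdot,0)=1$. ∎

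## 5. Proof of Theorem A

By (1) and Lemma 5, $u$ is a domain variation critical point, and $E[u]=\lim c_\varepsilon\in[c_*,c^*]$. This is (2).

Suppose $u$ were independent of $x$. Being bounded, convex, and affine where positive, it would equal $U_Y$ for some $Y\in(0,\infty]$. If $Y<\infty$, then (1) with $V=(0,\varphi(y))$ gives $Q(Y)=Y^{-2}$. So $Y\in\{Y_-,Y_+,\infty\}$, and (2) excludes all three values. ∎

## 6. Proof of Theorem B

Write $\Omega=\{u>0\}$ and $\chi=\mathbf 1_\Omega$. Call a point of $\Gamma\cap\Sigma_h$ *regular* if, near it, $\Gamma$ is an analytic arc with $\Omega$ on one side and $|\nabla u|^2=Q$ on the arc. On such arcs $\Delta u=\sqrt Q\,\mathcal H^1$.

We quote the following result.

**Flatness theorem** ([DS, Theorem 1.1]; [KN] for analyticity). *Let $v\ge0$ be continuous in $B_1$ and harmonic where positive, with $0\in\partial\{v>0\}$. Let $g>0$ be analytic, with $g(0)=1$. Suppose $|\nabla v|=g$ on the free boundary in the viscosity sense: whenever $\varphi\in C^2$ and $\varphi_+$ touches $v$ from below (above) at a free boundary point where $\nabla\varphi\neq0$, we have $|\nabla\varphi|\le g$ (respectively $\ge g$) there. There is a universal $\bar\sigma>0$ such that, if $\operatorname{Lip}g\le\bar\sigma$ and*
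$$(z\cdot\nu-\bar\sigma)_+\le v(z)\le(z\cdot\nu+\bar\sigma)_+\quad\text{in }B_1$$
*for a unit vector $\nu$, then near $0$ the free boundary is an analytic arc and the boundary condition holds classically.*

From (6) and lower semicontinuity,
$$Q\,|D\chi|\le2L\,\Delta u\quad\text{as measures on }\Sigma_h. \tag{9}$$
Monotonicity and the maximum principle for bounded subharmonic functions give
$$u(0,y_0)=0\ \Longrightarrow\ u=0\text{ for }y\ge y_0. \tag{10}$$
In particular, $\Omega$ is connected.

A *blow-up* at $z_0=(x_0,y_0)\in\Gamma$ is a locally uniform limit $v$ of $u_r=u(z_0+r\,\cdot)/r$ along a sequence $r\to0$. It is subharmonic, and harmonic where positive. The gradients converge in $L^2_{\rm loc}$, because $\Delta(u_r^2)=2|\nabla u_r|^2$ and $\Delta(v^2)=2|\nabla v|^2$. If $\Omega$ contains an open half-disc centred at $z_0$, Hopf's lemma shows that every blow-up is positive and harmonic in the corresponding half-plane. We always take $0\le x_0\le\frac12$.

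**Step 1. At no point of $\Gamma$ are all blow-ups of the form $\alpha|y|$ with $\alpha>0$.**

Suppose $z_0$ is such a point. Then $u(x_0,y)>0$ for small $|y-y_0|\neq0$, since otherwise a blow-up would vanish at $(0,1)$ or $(0,-1)$. By monotonicity, $u(x,y)>0$ for these $y$ and all $x\in[0,x_0]$.

Let $x_1\le x_0$ be the first zero of $u(\cdot,y_0)$ in $[0,\frac12]$. By (10), $x_1>0$. If $x_1=x_0$, the blow-ups are harmonic in $\{x<0\}$, which is false.

If $x_1<x_0$, then $\Omega$ contains a disc around $(x_1,y_0)$ with one radius removed. In polar coordinates on a sector of opening $3\pi/2$, comparison gives $u\ge c\rho^{2/3}\cos(2\vartheta/3)$. This contradicts the Lipschitz bound.

**Step 2. If $y_0<h$, then either $z_0$ is regular, or $\Omega$ has density $1$ at $z_0$ and every blow-up is $\alpha|z\cdot\nu|$ with $\alpha\ge0$ and $|\nu|=1$.**

By (9), we may assume that $\chi_r=\chi(z_0+r\,\cdot)$ converges in $L^1_{\rm loc}$ to a $\{0,1\}$-valued function $\chi_0$. It equals $1$ on $\{v>0\}$.

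Following Weiss [W1], set, with balls centred at $z_0$,
$$w(r)=r^{-2}\int_{B_r}(|\nabla u|^2+Q\chi)-r^{-3}\int_{\partial B_r}u^2 .$$
Radial fields in (1), and the identity $\int_{B_r}|\nabla u|^2=\int_{\partial B_r}u\,\partial_\rho u$, give
$$w'(r)=2r^{-2}\int_{\partial B_r}(\partial_\rho u-u/r)^2-Br^{-3}\int_{B_r}(y-y_0)\chi .$$
The last term is at most $\pi B$ in absolute value, and $w$ is bounded. Hence $w(r)+\pi Br$ is nondecreasing, every blow-up is $1$-homogeneous, and $w(0+)=Q(y_0)\int_{B_1}\chi_0$. So the density $\Theta(z_0)$ of $\Omega$ exists and is upper semicontinuous on $\Gamma\cap\Sigma_h$.

By homogeneity, each component of $\{v>0\}$ is a half-plane. Thus $v=\alpha t_++\alpha'(-t)_+$, where $t=z\cdot\nu$. The limit of (1) then says that $Q(y_0)\chi_0-|\nabla v|^2$ is constant. This leaves three cases:

- $\Theta=1$ and $v=\alpha|t|$ with $\alpha\ge0$;
- $\Theta=\frac12$, $v=\sqrt{Q(y_0)}\,t_+$ and $\chi_0=\mathbf 1_{\{t>0\}}$;
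- $\Theta=0$ and $v=\chi_0=0$.

We need a slicing observation. Suppose $v=0$ in $P$, an open half-plane or the whole plane. By (9), $|D\chi_r|\to0$ locally in $P$, so $\chi_0$ is constant there. A $\{0,1\}$-valued function on a segment has essential variation either $0$ or at least $1$. Slicing in two orthogonal directions therefore gives:

> (∗) For small $r$ in the sequence, any given compact subset of $P$ is enclosed by a rectangle in $P$ on whose sides $\chi_r$ equals that constant a.e. If $P=\mathbb R^2$, the sides can be taken parallel to the axes.

If the constant is $0$, then $u_r$ vanishes on the sides, and hence inside by subharmonicity. This excludes $\Theta=0$. When $\Theta=\frac12$, it gives the flatness hypothesis for $u_r/\sqrt{Q(y_0)}$.

In the latter case, all nearby points of $\Gamma$ also have $\Theta=\frac12$, by semicontinuity. Their blow-ups have the form $\sqrt Q\,(z\cdot\nu)_+$, which implies the viscosity condition. By the flatness theorem, $z_0$ is regular.

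**Step 3. Every $z_0\in\Gamma$ with $y_0<h$ and $x_0<\frac12$ is regular.**

If $x_0=0$, then $\Theta\le\frac12$ by (10), and Step 2 applies. Suppose that $0<x_0<\frac12$ and $\Theta=1$. By monotonicity, all blow-ups have the form $\alpha|y|$. By Step 1, one of them is zero. Then (∗) and monotonicity give $\chi=1$ a.e. near $z_0$.

By (7), $\omega$ is holomorphic near $z_0$, and it is not identically zero. Choose a nearby point $z_1=(x_1,y_0)$ with $x_1>x_0$ and $\omega(z_1)\ne0$. Then $z_1\in\Gamma$ has density $1$, and all its blow-ups equal $|\omega(z_1)|^{1/2}|y|$. This contradicts Step 1.

It follows that $\Gamma\cap\Sigma_h$ contains no horizontal segment. Otherwise, uniqueness for the Cauchy problem would give $u_x=0$ on one side of the segment. Then $u_x=0$ throughout the connected set $\Omega$, contrary to Theorem A.

**Step 4. If $\Gamma$ meets $\{y\ge h\}$, then it does so only at $(0,h)$, and $u=0$ for $y\ge h$.**

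In $\{y>h\}$ the function $u$ is harmonic, so it is positive or identically zero. Thus we need only consider $z_0=(x_0,h)\in\Gamma$.

We claim that $\Omega$ contains neither an upper nor a lower half-disc at such a point. Since $Q(h)=0$, the limit of (1) shows that $(v_x-iv_y)^2$ is entire for every blow-up $v$. It is bounded, hence constant. Given such a half-disc, we would have $v=\alpha|y|$ with $\alpha>0$ on a half-plane. Then $v_x=0$ and $|v_y|=\alpha$ a.e. in the plane, and subharmonicity forces $v=\alpha|y|$. This contradicts Step 1 and proves the claim. In particular, $u=0$ for $y\ge h$.

Suppose $x_0>0$, and put $x_1=x_0/2$. By monotonicity, $(0,h)\in\Gamma$. The claim at $(0,h)$ yields arbitrarily small $\delta>0$ with $u(x_1,h-\delta)=0$. As $\Gamma\cap\Sigma_h$ has no horizontal segments, $u$ vanishes near each point of $(x_1,1-x_1)\times\{h-\delta\}$.

For $x_1<x<x_0$ define
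$$d(x)=\sup\{t\in(0,\delta):u(x,h-t)>0\}\in(0,\delta),\qquad m(x)=\int_x^{x_0}\sqrt{Bd(s)}\,ds .$$
Consider the rectangle $(x,1-x)\times(h-\delta,h+1)$. The flux of $\nabla u$ out of it is at most $2Ld(x)$. It contains the regular points $(s,h-d(s))$ for $x<s<x_0$, and their mirror images. So its $\Delta u$-measure is at least $2m(x)$.

Hence $0<m\le Ld\le L\delta$, and $m'=-\sqrt{Bd}\le-\sqrt{Bm/L}$ a.e. Integration gives $x_0-x_1\le2L\sqrt{\delta/B}$, which is false for small $\delta$.

Steps 3 and 4 prove assertion 2.

**Step 5. The graph and the water surface.**

Define
$$f(y)=\sup\big(\{0\}\cup\{x\in[0,\tfrac12]:u(x,y)>0\}\big).$$
This function is lower semicontinuous. A discontinuity of $f$, or a point $(x,y)\in\Gamma$ with $f(y)<x\le\frac12$, would produce a horizontal segment in $\Gamma$. There are none, so assertion 1 holds with $S$ the set of heights of points of $\Gamma$.

Above $y_t=\max S$, the function $u$ is either zero or positive.

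- If it is zero, then $f(y_t)=0$. The top point $(0,y_t)$ is regular unless $y_t=h$.
- If it is positive, then $f(y_t)=\frac12$, and $y_t<h$ by Step 4. All blow-ups at $(\frac12,y_t)$ are positive in the upper half-plane. By Steps 1 and 2, this point is regular, and its tangent is horizontal.

By (10), $f>0$ below $y_t$. So in both cases $0<f<\frac12$ on a maximal nonempty interval $(y_b,y_t)$, and $f(y_b)=\frac12$.

If $p=(\frac12,y_b)$ is regular, then $\Gamma=\mathcal S$ near $p$, and $[y_b,y_t]$ is a component of $S$.

Otherwise, every blow-up at $p$ is $\alpha|z\cdot\nu|$. The regular arcs ending at $p$ give $\Delta u(B_r(p))\ge cr$, so $\alpha>0$. The blow-up vanishes on the positive $y$-axis, so it equals $\alpha|x|$. Consequently
$$\tfrac12-f(y)=o(y-y_b)\quad\text{as }y\downarrow y_b,$$
which is a downward cusp. Finally, $\alpha|x|$ is not harmonic in the lower half-plane. Hence points of $\Gamma$ below height $y_b$ converge to $p$. This proves assertion 3. ∎
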